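\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\act}{\curvearrowright}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
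\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Actions of infinite groups on Kirchberg algebras]
{Lifting actions of infinite groups from the $K$-theory of Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kirchberg algebra; group action; $K$-theory; poly-$\Z$ group; cohomological dimension.}
\subjclass[2020]{Primary 46L55; Secondary 46L80, 19K35, 55S35}

\begin{abstract}
We show that an action of a countable group on the $K$-theory of a Kirchberg algebra lifts to the algebra if the group has cohomological dimension at most two, or if it has dimension three and the $K$-groups are finitely generated or torsion. Both bounds are optimal. For finitely generated $K$-theory we solve the lifting problem for poly-$\Z$ groups: all actions lift if and only if the Hirsch length is at most three. Thus three commuting automorphisms of such a $K$-theory have commuting lifts, but four need not. For finitely generated $K$-theory we also prove that $\Aut(\cA)\to\Aut(K_*(\cA))$ always splits over a subgroup of finite index, although it need not split.
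\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper is about the construction of actions of infinite groups on Kirchberg algebras with a prescribed effect on $K$-theory. Our Kirchberg algebras are assumed to satisfy the UCT, and the invariant $K_*(\cA)$ includes the class of the unit when $\cA$ is unital. The Kirchberg--Phillips theorem shows that each single automorphism of $K_*(\cA)$ comes from an automorphism of $\cA$. In \cite{Ka}, Katsura asked how far this can be done compatibly with composition.

\medskip\noindent
{\bfseries Lifting Problem.} Given a group $\Gamma$, is every action $\Gamma\act K_*(\cA)$ induced by an action $\Gamma\act\cA$?

\medskip\noindent
{\bfseries Splitting Problem.} Is there a homomorphic section of $\Aut(\cA)\to\Aut(K_*(\cA))$?
\medskip

After work of Benson, Kumjian and Phillips \cite{BKP} and Spielberg \cite{Sp} on groups of prime order, Katsura answered the first question affirmatively for finite groups with cyclic Sylow subgroups. He deduced splittings for certain algebras with cyclic $K$-theory.

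For torsion-free groups, a great deal is known about the \emph{classification} of actions. Izumi and Matui \cite{IM1,IM2} classified outer actions of poly-$\Z$ groups in terms of bundles over $B\Gamma$, and the results of Meyer \cite{Me2} and Gabe and Szab\'o \cite{GS} extend this description to torsion-free amenable groups. These theorems do not say which actions on $K$-theory occur. Free groups present no difficulty, and for poly-$\Z$ groups of Hirsch length two, cocycle actions with prescribed $KK$-classes are constructed in \cite[Theorem~7.16]{IM1}. We know of no earlier general lifting theorem in dimension three, and of no earlier counterexample for a torsion-free group.

We determine exactly how far a bound on the cohomological dimension $\cd\Gamma$ guarantees a lift.

\medskip\noindent
{\bfseries Theorem A} (Theorem~\ref{Thm:lift}){\bfseries .}
Let $\Gamma$ be a countable group and $\cA$ a Kirchberg algebra. Every action $\Gamma\act K_*(\cA)$ lifts to $\cA$ if $\cd\Gamma\le2$. The same holds if $\cd\Gamma=3$ and each of $K_0(\cA)$, $K_1(\cA)$ is finitely generated or torsion.

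\medskip\noindent
{\bfseries Theorem B} (Theorems~\ref{Thm:polyZ} and \ref{Thm:dim3}){\bfseries .}
Every poly-$\Z$ group of Hirsch length at least four has a non-liftable action on the $K$-theory of a Kirchberg algebra with finite $K$-groups. There is a group with a finite three-dimensional classifying space which has a non-liftable action on a torsion-free $K$-theory of finite rank.

\medskip\noindent
{\bfseries Corollary} (Corollary~\ref{Cor:main}){\bfseries .}
For a poly-$\Z$ group $\Gamma$, all actions on the $K$-theory of all Kirchberg algebras with finitely generated $K$-groups lift if and only if the Hirsch length of $\Gamma$ is at most three. In particular, $\Z^n$ has this property if and only if $n\le3$.
\medskip

The splitting problem has a negative answer in general, but for finitely generated $K$-theory the failure always disappears on a subgroup of finite index.

\medskip\noindent
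{\bfseries Theorem C} (Theorem~\ref{Thm:split}){\bfseries .}
If the $K$-groups of a Kirchberg algebra $\cA$ are finitely generated, then $\Aut(\cA)\to\Aut(K_*(\cA))$ splits over a subgroup of finite index. It does not split if $K_1(\cA)$ or $K_0(\cA)/\Z[1_\cA]$ has rank at least four. (For stable $\cA$, read $[1_\cA]$ as $0$.)
\medskip

We do not decide whether $\Z^3$ lifts on arbitrary $K$-groups, and we do not list the algebras of small rank for which the whole surjection splits.

The proofs begin by translating the lifting problem into a problem on $KU$-module spectra. This step builds on \cite{BKP,Ku,Me2,BEL}, and after it the case $\cd\Gamma\le2$ is routine. The translated problem is an analogue of Steenrod's problem on equivariant Moore spaces, to which Carlsson \cite{Ca}, Kahn \cite{Kah} and Smith \cite{Sm} found counterexamples. A counterexample over the sphere need not be one over $KU$, but Treumann \cite[\S3.9]{Tr} adapted Carlsson's example for finite groups to $p$-adic $K$-theory.

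Two new constructions give the exact bounds. The first kills the obstruction in degree three for a $p$-group, by equipping a $KU$-module with its Ulm filtration and with $KU/p$-module structures on the layers. The second transports an obstruction from the quaternion group to commuting operators. We immerse in $\R^5$ a complex in which $S^3/Q_8$ becomes a torsion cycle, and turn a local system on it into a graded module over a polynomial ring in five variables. Setting one variable equal to a power of $2$ leaves a finite $\Z^4$-module on which the obstruction survives.

Section~\ref{Sec:pre} fixes notation and states the translation. In Section~\ref{Sec:theta} we define the obstruction class and state three key results. Section~\ref{Sec:main} derives Theorems A, B and C from them. The three results are proved in Sections~\ref{Sec:p}, \ref{Sec:Q} and \ref{Sec:N}. Appendix~\ref{Sec:KK} contains the proof of the translation, and Appendix~\ref{Sec:cong} treats congruence subgroups.

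\section{Preliminaries}\label{Sec:pre}

\subsection{Notation}
We write $\bS$ for the sphere spectrum, $H$ for $H\Z$, and $ku$, $KU$ for connective and periodic complex $K$-theory. If $\beta$ is the Bott element, then $H=ku/\beta$. Ring spectra are associative ($E_1$), and we use the $\infty$-categories of their modules \cite{Lu}. Mapping spectra are denoted by $\map$. Abelian groups are regarded as $H$-modules. A \emph{$\Gamma$-object} of an $\infty$-category is a functor to it from $B\Gamma$. We write $\Z_2$ for the $2$-adic integers and $\cK$ for the compact operators on $\ell^2(\N)$.

\subsection{Realizations}
A $KU$-module $X$ is \emph{even} if $\pi_1X=0$. Every abelian group is $\pi_0$ of an even $KU$-module. For even $X$ and $X'$ we have
\begin{equation}\label{eq:uct}
\pi_0\map(X,X')=\Hom(\pi_0X,\pi_0X'),\quad
\pi_1\map(X,X')=\Ext(\pi_0X,\pi_0X').
\end{equation}

\begin{definition}
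A \emph{realization} of a $\Gamma$-module $M$ is a $\Gamma$-object $X$ in $KU$-modules which is even and has $\pi_0X\cong M$ as $\Gamma$-modules. For $u\in M^\Gamma$, a realization of $(M,u)$ has in addition a map of $\Gamma$-objects $KU\to X$ sending $1$ to $u$. Here $\Gamma$ acts trivially on $KU$.
\end{definition}

\begin{proposition}\label{Prop:red}
Let a countable group $\Gamma$ act on the $K$-theory of a Kirchberg algebra $\cA$. Put $u=[1_\cA]$ if $\cA$ is unital, and $u=0$ if it is stable.
\begin{enumerate}
\item If the action lifts, there is a $\Gamma$-object $X$ in $KU$-modules with $\pi_iX\cong K_i(\cA)$ as $\Gamma$-modules for $i=0,1$.
\item If $(K_0(\cA),u)$ and $K_1(\cA)$ have realizations, the action lifts.
\end{enumerate}
\end{proposition}

\begin{proof}
See Appendix~\ref{Sec:KK}.
\end{proof}

\subsection{Obstruction theory}\label{ssec:obs}
Let $X$ be an object of an $\infty$-category. The obstructions to lifting a homomorphism $\Gamma\to\pi_0\Aut(X)$ to a $\Gamma$-object lie in $H^{i+2}(\Gamma;\pi_i\Aut(X))$ for $i\ge1$. So a lift exists if $\cd\Gamma\le2$, and also if $\cd\Gamma\le3$ and $\pi_1\Aut(X)=0$.

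If $X$ is a $\Gamma$-object in spectra, the obstructions to lifting $u\in(\pi_0X)^\Gamma$ to a homotopy fixed point lie in $H^{i+1}(\Gamma;\pi_iX)$ for $i\ge1$.

\section{The class $\theta_M$}\label{Sec:theta}

The spectrum $H\wedge_{ku}H$ has homotopy $\Z$ in degrees $0$ and $3$, and no other homotopy. Hence the fibre of its multiplication map to $H$ is the $H$-bimodule $\Sigma^3H$. Every $H$-module $M$ therefore has a natural cofibre sequence
\begin{equation}\label{eq:theta}
\Sigma^3M\longrightarrow H\wedge_{ku}M\longrightarrow M\xrightarrow{\ \theta_M\ }\Sigma^4M .
\end{equation}
This sequence comes from bimodules. So it exists equally for $\Gamma$-objects, for diagrams indexed by a small category, and for modules over $H\wedge A$ with $A$ a ring spectrum. It commutes with restriction along functors and along maps of ring spectra $A'\to A$.

In each of these settings we get a class $\theta_M\in\Ext^4(M,M)$, and $\theta_{M'}\varphi=\varphi\theta_M$ for every $\varphi\colon M\to M'$. In particular, the vanishing of $\theta$ passes to retracts.

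A \emph{splitting} of $M$ is a section of the middle arrow of \eqref{eq:theta}. One exists if and only if $\theta_M=0$. If $M=H\wedge_{ku}X$, the map $X\to M$ induces a canonical splitting.

\begin{lemma}\label{Lem:theta}
If a $\Gamma$-module $M$ has a realization, then $\theta_M=0$. In any of the settings above, $\theta_M=0$ if $M$ is rational.
\end{lemma}

\begin{proof}
If $X$ realizes $M$, then $M=H\wedge_{ku}\tau_{\ge0}X$. If $M$ is rational, then $M=H\wedge_{ku}(ku\wedge M)$.
\end{proof}

The following three results carry the proofs of the main theorems. They are established in Sections~\ref{Sec:p}, \ref{Sec:Q} and \ref{Sec:N}, respectively.

\begin{proposition}\label{Prop:p}
Let $\cd\Gamma\le3$, let $M$ be a $\Gamma$-module which is a countable $p$-group, and let $u\in M^\Gamma$. Then $(M,u)$ has a realization.
\end{proposition}

Let $Q=\{\pm1,\pm i,\pm j,\pm k\}$ be the quaternion group. Let $L$ be the lattice of quaternions $a+bi+cj+dk$ with $a,b,c,d\in\Z$ and $a+b+c+d$ even. The group $Q$ acts on $L$ by left multiplication.

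\begin{proposition}\label{Prop:Q}
The class $\theta_L\in H^4(Q;\End L)$ is non-zero.
\end{proposition}

Put $R=\Z[x_0,\dots,x_4]=\Z[\N^5]$, with its $\Z^5$-grading.

\begin{proposition}\label{Prop:N}
There exist a graded $R$-module $N$ which is free of finite rank over $\Z$, a finitely generated abelian group $\Omega$, and a homomorphism $\Phi\colon\Ext^4_R(N,N)\to\Omega$ with the following properties.
\begin{enumerate}
\item $\Phi(\theta_N)$ is non-zero, and its order is a power of $2$.
\item $\Phi$ vanishes on homogeneous elements of non-zero degree.
\item $\Phi(x_0a)=0$ whenever $a$ has finite order.
\end{enumerate}
\end{proposition}

Note that each $x_i$ is nilpotent on $N$, because $N$ is graded and has finite rank.

\section{The proofs of the main theorems}\label{Sec:main}

\subsection{Groups of small dimension}

\begin{theorem}\label{Thm:lift}
Let a countable group $\Gamma$ act on the $K$-theory of a Kirchberg algebra $\cA$. The action lifts if $\cd\Gamma\le2$, or if $\cd\Gamma\le3$ and each $K_i(\cA)$ is finitely generated or torsion.
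\end{theorem}

\begin{proof}
By Proposition~\ref{Prop:red} it suffices to realize a pair $(M,u)$, where $M$ is one of the two $K$-groups and $u\in M^\Gamma$.

Let $\cd\Gamma\le2$. By \eqref{eq:uct} and Subsection~\ref{ssec:obs}, $M$ has a realization $X$. As $\pi_1X=0$, the obstructions to lifting $u$ lie in degrees at least three, and vanish.

Now let $\cd\Gamma\le3$. If $M$ is torsion, apply Proposition~\ref{Prop:p} to its primary components and take the direct sum.

Suppose $M$ is finitely generated. Let $M'\subset M$ be the inverse image of the torsion subgroup of $M/\Z u$. We first realize $(M',u)$. If $u$ has finite order, then $M'$ is finite, and this has been done.

Otherwise $M'$ is an extension of the finite module $T=M'/\Z u$ by the trivial module $\Z$. Since $\Hom(T,\Z)=0$, this equivariant extension is determined by its class $\chi$ in $\Ext(T,\Z)=T^\vee$, the Pontryagin dual of $T$. Take a realization $KU\to X$ of $(T^\vee,\chi)$. The $KU$-linear dual $DX$ has $\pi_{-1}=T$ and $\pi_0=0$. The cofibre of the dual map $DX\to KU$ is thus even, and its $\pi_0$ is the extension of $T$ by $\Z$ with class $\pm\chi$. So this cofibre $X'$ realizes $(M',u)$.

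The quotient $M''=M/M'$ is free abelian. By \eqref{eq:uct} and Subsection~\ref{ssec:obs} it has a realization $X''$. The spectrum $\map(X'',X')$ is even, with $\pi_0=\Hom(M'',M')$. In its homotopy fixed point spectral sequence, the extension class of $M$ in $H^1(\Gamma;\Hom(M'',M'))$ survives, since its differentials land in $H^s$ with $s\ge4$. It is therefore represented by an equivariant map $X''\to\Sigma X'$. The fibre of this map realizes $M$, and $KU\to X'$ makes it a realization of $(M,u)$.
\end{proof}

\subsection{Poly-$\Z$ groups}

\begin{proposition}\label{Prop:Z4}
There is a $\Z^4$-module $M$ with $\theta_M\ne0$ which is a finite $2$-group, and on which $\Z^4$ acts through a finite $2$-group.
\end{proposition}

\begin{proof}
Take $N,\Omega,\Phi$ from Proposition~\ref{Prop:N}. Let $q\ge2$ be a power of $2$ that kills the $2$-primary torsion of $\Omega$. We claim that
\begin{equation}\label{eq:notdiv}
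\theta_N\notin(x_0-q)\Ext^4_R(N,N).
\end{equation}
Suppose $\theta_N=(x_0-q)a$. By Lemma~\ref{Lem:theta}, $\theta_N$ has finite order. Since $x_0$ is nilpotent, $x_0-q$ is rationally invertible, so $a$ has finite order too. By (3), $\Phi(\theta_N)=-q\Phi(a)$. This element has odd order, which contradicts (1).

The operator $x_0-q$ is injective on $N$, and its cokernel $M$ is a finite $2$-group. The exact sequence for $\Ext_R(N,-)$ and \eqref{eq:notdiv} show that $\theta_N$ has non-zero image in $\Ext^4_R(N,M)$. By naturality, $\theta_M\ne0$ in $\Ext^4_R(M,M)$.

Let the generators $t_1,\dots,t_4$ of $\Z^4$ act on $M$ by $1+x_1,\dots,1+x_4$. These operators are unipotent, so their orders are powers of $2$. The ring spectrum $\bS[\N]$ is free on one generator. Hence there are ring maps $\bS[\N]\to\bS$ and $\bS[\N]\to\bS[\Z]$ which send the generator to $q$ and to $t-1$, respectively. Their smash product is a ring map
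\[
\bS[\N^5]\to\bS[\Z^4],\qquad x_0\mapsto q,\quad x_i\mapsto t_i-1\quad(1\le i\le4).
\]
Restriction along it turns the $\Z^4$-module $M$ into the $R$-module $M$. So $\theta_M\ne0$ over $\Z^4$ as well.
\end{proof}

\begin{theorem}\label{Thm:polyZ}
Let $\Gamma$ be a poly-$\Z$ group of Hirsch length at least four. There is a $\Gamma$-module $M'$, which is a finite $2$-group, such that the action does not lift to any Kirchberg algebra with $K_0=M'$ and $K_1=0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{Prop:red} and Lemma~\ref{Lem:theta}, it is enough to arrange $\theta_{M'}\ne0$.

Let $M$ be as in Proposition~\ref{Prop:Z4}. It is a module over $G_n=(\Z/2^n\Z)^4$ for large $n$. Put $E=\RHom_\Z(M,M)$, and let $\tau_n\in H_4(G_n;\Z)$ be the image of the fundamental class of $\Z^4$. For coefficients in a finite $2$-group on which some $G_n$ acts, the homology of $\Z^4$ is the inverse limit of the homologies of the $G_n$. We use this fact twice.

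First, it applies to the two cohomology groups of $E$, hence to $E$. By Poincar\'e duality for $\Z^4$, there is then an $n$ such that $\theta_M\cap\tau_n\ne0$ in the finite $2$-group $H_0(G_n;E)$.

Second, it gives $\varprojlim_m H_4(G_m;\Z)=H_4(\Z^4;\Z_2)$. So for some $m\ge n$, the image of $H_4(G_m;\Z)$ in $H_4(G_n;\Z)$ is generated by $\tau_n$.

Now suppose a group $\Lambda$ has a homomorphism $(a_1,\dots,a_4)\colon\Lambda\to G_m$ and a class $z\in H_4(\Lambda;\Z)$ on which the mod $2$ cup product $a_1a_2a_3a_4$ is non-zero. Then $z$ maps to an odd multiple of $\tau_n$. Hence $\theta_M\cap z\ne0$, and $\theta_M\ne0$ over $\Lambda$.

We find such a $\Lambda$ of finite index in $\Gamma$. Take a series $1=\Gamma_0\subset\dots\subset\Gamma_h=\Gamma$ with $\Gamma_{i+1}=\Gamma_i\rtimes\langle t\rangle$. We construct subgroups $\Lambda_i\subset\Gamma_i$ of finite index with $H_i(\Lambda_i;\Z)\cong\Z$, and homomorphisms $a_1,\dots,a_i\colon\Lambda_i\to\Z/2^m\Z$ whose mod $2$ product is non-zero on the fundamental class.

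Given $\Lambda_i$, choose $e\ge1$ such that $t^e$ normalizes $\Lambda_i$, preserves its orientation, and fixes $a_1,\dots,a_i$. Put $\Lambda_{i+1}=\Lambda_i\rtimes\langle t^e\rangle$. Extend $a_1,\dots,a_i$ by $t^e\mapsto0$, and let $a_{i+1}$ vanish on $\Lambda_i$ and send $t^e$ to $1$. The Wang sequence shows that the required properties persist.

Take $\Lambda=\Lambda_h$, and let $z$ come from the fundamental class of $\Lambda_4$. The induced module $M'=\mathrm{Ind}_\Lambda^\Gamma M$ is finite, and its restriction to $\Lambda$ has $M$ as a direct summand. Thus $\theta_{M'}\ne0$.
\end{proof}

The cohomological dimension of a poly-$\Z$ group equals its Hirsch length. So Theorems~\ref{Thm:lift} and \ref{Thm:polyZ} give the following.

\begin{corollary}\label{Cor:main}
A poly-$\Z$ group has Hirsch length at most three if and only if all its actions on $K_*(\cA)$ lift, for all Kirchberg algebras $\cA$ with finitely generated $K$-groups.
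\end{corollary}

\begin{example}
A right-angled Artin group on a finite graph has this lifting property if and only if the graph has no clique with four vertices. Indeed, without such a clique the group has dimension at most three, and with one it retracts onto $\Z^4$.

By inducing the module of Proposition~\ref{Prop:Z4}, we see that every countable group containing $\Z^4$ has a non-liftable action on torsion $K$-groups. The braid group on $n$ strands has dimension $n-1$ and contains $\Z^{n-1}$. So all its actions on torsion $K$-groups lift if and only if $n\le4$.
\end{example}

\subsection{A counterexample in dimension three}
The construction of the abelian group in the next proof follows Corner's method \cite{Co}.

\begin{theorem}\label{Thm:dim3}
There exist a group $\Gamma$ with a finite three-dimensional classifying space and a $\Gamma$-module $M$, torsion-free of finite rank, such that the action does not lift to any Kirchberg algebra with $K_0=M$ and $K_1=0$.
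\end{theorem}

\begin{proof}
Choose $m$ such that $B=R/(x_0^m,\dots,x_4^m)$ acts on $N$. Put $N'=Be\oplus Be'\oplus N$, with $e,e'$ free generators of degree $0$. Through the summand $N$ we extend $\Phi$ to $\Ext^4_R(N',N')$. Properties (1) and (2) persist.

Let $G=\Z^5$ act on $B$-modules by the operators $1+x_i$. Since $\Z[G]$ is a localization of $R$, the Ext groups of $B$-modules over these two rings agree. Their classes $\theta$ agree too, by restriction along $\bS[\N^5]\to\bS[G]$ as above.

\emph{The module $M$.} Choose bases of the three summands of $N'$ which include $e$ and $e'$. Let $v_1,\dots,v_l$ consist of all basis vectors $w$, the vectors $w+e$ for $w\notin Be$, and the vectors $w+e'$ for $w\in Be$. Suppose a linear endomorphism $\varphi$ of $N'_\Q$ satisfies $\varphi v_j\in B_\Q v_j$ for all $j$, and write $\varphi e=be$. Comparing components in $w+e$, and then in $w+e'$, shows that $\varphi$ is multiplication by $b$.

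Choose $\alpha_1,\dots,\alpha_l\in\Z_2$ algebraically independent over $\Q$, and set
\[
M=(N'\otimes\Z_2)\cap\Big(N'_\Q+\sum_j\alpha_jB_\Q v_j\Big).
\]
This is a $B$-module, torsion-free of finite rank. The group $M/N'$ is $2$-divisible, so an endomorphism $\varphi$ of $M$ extends $\Z_2$-linearly to $N'\otimes\Z_2$. As $\varphi(N')\subset M$, we can write $\varphi=\varphi_0+\sum_i\alpha_i\varphi_i$ with rational matrices $\varphi_i$. The condition $\varphi(\alpha_jv_j)\in M$ gives $\varphi_iv_j=0$ for $i\ge1$, and $\varphi_0v_j\in B_\Q v_j$. Hence $\End M=B_{(2)}$.

\emph{Its obstruction.} There is an exact sequence
\[
H^4(G;\End M)\to\Ext^4_G(M,M)\to H^3(G;\Ext(M,M)).
\]
We claim that $\theta_M$ has non-zero image in the last group. If not, then composition with $N'\to M\to N'\otimes\Z_2$ shows that $\theta_{N'}\otimes1$ lies in the image of
\[
H^4(G;B)\otimes\Z_2\to\Ext^4_R(N',N')\otimes\Z_2 .
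\]
By (1), it suffices to show that $\Phi$ kills the image of $H^4(G;B)$.

Compute $\Ext_R(N',N')$ by the Koszul complex $\End(N')\otimes\bigwedge(\partial_0,\dots,\partial_4)$. Its differential is $\sum_i[x_i,-]\partial_i$, and $\deg\partial_i=-\deg x_i$. The image in question is represented by $B\otimes\bigwedge^4(\partial_0,\dots,\partial_4)$. The part of degree $0$ is spanned by products of four of the cocycles $x_i\partial_i$. Each $x_i\partial_i$ is, up to sign, the coboundary of the operator that multiplies a homogeneous element by the $i$-th coordinate of its degree. So these products vanish in cohomology. The other degrees are killed by (2). This proves the claim.

\emph{The group $\Gamma$.} Apply the Kan--Thurston theorem, in the form of \cite{Ma,Le}, to the $3$-skeleton of the torus $BG$. It gives a finite aspherical $3$-complex $B\Gamma$ with a map to this skeleton that induces isomorphisms on cohomology with all local coefficients. Thus $H^3(G;-)\to H^3(\Gamma;-)$ is injective, and $\theta_M\ne0$ over $\Gamma$. Now apply Proposition~\ref{Prop:red} and Lemma~\ref{Lem:theta}.
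\end{proof}

\subsection{The splitting problem}
We need one more realization result, which is proved in Appendix~\ref{Sec:cong}.

\begin{proposition}\label{Prop:cong}
For each $r$ there is a subgroup $\Gamma\subset GL_r(\Z)$ of finite index such that, for every $u\in\Z^r$, the pair $(\Z^r,u)$ has a realization over the stabilizer of $u$ in $\Gamma$.
\end{proposition}

\begin{theorem}\label{Thm:split}
Let $\cA$ be a Kirchberg algebra, with $u\in K_0(\cA)$ as in Proposition~\ref{Prop:red}.
\begin{enumerate}
\item If the $K$-groups are finitely generated, then $\Aut(\cA)\to\Aut(K_*(\cA))$ splits over a subgroup of finite index.
\item If $K_1(\cA)$ or $K_0(\cA)/\Z u$ surjects onto $\Z^4$, then it does not split.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $K_i(\cA)=\Z^{r_i}\oplus T_i$ with $T_i$ finite, and $u=(u',u'')$. The subgroup $GL_{r_i}(\Z)$, acting trivially on $T_i$, has finite index in $\Aut(K_i(\cA))$. Take $\Gamma_i\subset GL_{r_i}(\Z)$ from Proposition~\ref{Prop:cong}. The stabilizer of $u'$ in $\Gamma_0\times\Gamma_1$ has finite index in $\Aut(K_*(\cA))$. Over this group the free summands have realizations by Proposition~\ref{Prop:cong}, and $(T_0,u'')$ and $T_1$ have realizations with trivial action. Apply Proposition~\ref{Prop:red}.

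(2) The lattice $L$ is the set of Hurwitz quaternions of even norm. So it is stable under right multiplication by $\omega=(-1+i+j+k)/2$, which satisfies $1+\omega+\omega^2=0$. This gives an action of $Q\times\Z/3\Z$ on $L$. By assumption, $L$ can be identified with a direct summand of one of the $K$-groups, with $u$ in a complement. Let $Q\times\Z/3\Z$ act trivially on that complement and on the other $K$-group.

If this action lifts, take $X$ as in Proposition~\ref{Prop:red}(1). The endomorphism $2-\omega-\omega^2$ of the $Q$-object $X$ acts as $3$ on $L$ and as $0$ on the remaining homotopy. Up to a shift, its mapping telescope realizes $L[1/3]$. So $\theta_L$ vanishes in $\Ext_Q^4(L,L[1/3])$. This group equals the finite $2$-group $\Ext_Q^4(L,L)$, which contradicts Proposition~\ref{Prop:Q}.
\end{proof}

\section{Realizations of $p$-groups}\label{Sec:p}

Here we prove Proposition~\ref{Prop:p}. For an even $KU$-module $X$ with $\pi_0X=M$, the group $\pi_1\Aut(X)=\Ext(M,M)$ is usually non-zero. We add structure to $X$ so that $\pi_1$ disappears while $\pi_0$ is unchanged. The induction we use is modelled on the proof of Ulm's theorem.

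Fix a $KU$-algebra structure on $k=KU/p$; one exists for every prime $p$ \cite[\S3]{An}. Let $M_\alpha=p^\alpha M$ be the Ulm filtration. Thus $M_0=M$ and $M_{\alpha+1}=pM_\alpha$, and intersections are taken at limit ordinals. Choose $\lambda$ with $M_{\lambda+1}=M_\lambda$. For a subgroup $V\subset M$ put $V_\alpha=V\cap M_\alpha$.

An object $X$ of the stable $\infty$-category $\cD$ consists of
\begin{itemize}
\item a diagram of $KU$-modules $(X_\alpha)_{\alpha\le\lambda}$, with maps $X_{\alpha'}\to X_\alpha$ for $\alpha'\ge\alpha$;
\item for each $\alpha<\lambda$, a $k$-module structure on the cofibre $\gr_\alpha X$ of $X_{\alpha+1}\to X_\alpha$, extending its $KU$-module structure.
\end{itemize}
In other words, $\cD$ is the pullback of the category of diagrams and of $\prod_{\alpha<\lambda}\mathrm{Mod}_k$ over $\prod_{\alpha<\lambda}\mathrm{Mod}_{KU}$. Colimits are computed componentwise.

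A \emph{model} of $V\subset M$ is an object $X$ with all $X_\alpha$ even, together with an identification of the diagram $(\pi_0X_\alpha)$ with $(V_\alpha)$. For $\gamma\le\lambda$, let $k(\gamma)\in\cD$ be $k$ at all $\alpha\le\gamma$ and $0$ at all $\alpha>\gamma$. If $\gamma<\lambda$, its one non-zero layer is the free $k$-module of rank one.

\begin{lemma}\label{Lem:simple}
If $X$ is a model of $V$, then
\[
\pi_0\map_\cD(k(\gamma),X)=V_\gamma[p],\qquad
\pi_{-1}\map_\cD(k(\gamma),X)=V_{\gamma+1}/pV_\gamma .
\]
The forgetful map from the second group to $\pi_{-1}\map_{KU}(k,X_\gamma)=V_\gamma/pV_\gamma$ is the inclusion.
\end{lemma}

\begin{proof}
For $\gamma=\lambda$ the mapping spectrum is $\map_{KU}(k,X_\lambda)$, and $V_{\lambda+1}=V_\lambda$, so the claim is clear. For $\gamma<\lambda$ it is the pullback of
\[
\map_{KU}(k,X_\gamma)\to\map_{KU}(k,\gr_\gamma X)\leftarrow\map_k(k,\gr_\gamma X)=\gr_\gamma X .
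\]
Its projection to $\gr_\gamma X$ has fibre $\map_{KU}(k,X_{\gamma+1})$. This gives an exact sequence
\[
0\to V_{\gamma+1}[p]\to\pi_0\to V_\gamma/V_{\gamma+1}\to V_{\gamma+1}/pV_{\gamma+1}\to\pi_{-1}\to0 .
\]
The middle arrow is the connecting map of the snake lemma, so up to sign it is multiplication by $p$. The assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:p}]
Write $M$ as the union of a finite or infinite chain of finite subgroups $0=V^0\subset V^1\subset\cdots$, with $V^{i+1}/V^i\cong\Z/p\Z$ and $V^j=\Z u$ for some $j$. We construct models $X^i$ of $V^i$ inductively.

The set $V^{i+1}\setminus V^i$ is finite, so there is a largest $\gamma\le\lambda$ such that it contains an element $x\in M_\gamma$. Then
\[
V^{i+1}_\alpha=V^i_\alpha+\Z x\ \ (\alpha\le\gamma),\qquad
V^{i+1}_\alpha=V^i_\alpha\ \ (\alpha>\gamma),\qquad px\in V^i_{\gamma+1}.
\]
By Lemma~\ref{Lem:simple}, $px$ determines a map $k(\gamma)\to\Sigma X^i$. Its fibre $X^{i+1}$ is a model of $V^{i+1}$, and there is a cofibre sequence $X^i\to X^{i+1}\to k(\gamma)$. The colimit $X$ of the $X^i$ is a model of $M$.

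Since $M_{\gamma+1}=pM_\gamma$, Lemma~\ref{Lem:simple} shows that $\map_\cD(k(\gamma),X)$ is even, with $\pi_0=M_\gamma[p]$. By induction, every $\map_\cD(X^i,X)$ is even, and the restriction maps between these spectra are surjective on homotopy groups.

The group $M_\gamma[p]$ is also the group of filtration-preserving homomorphisms $V^{i+1}\to M$ that vanish on $V^i$. By induction and the snake lemma, $\pi_0\map_\cD(X^i,X)$ is the group of filtration-preserving homomorphisms $V^i\to M$.

Every endomorphism of $M$ preserves the Ulm filtration. Passing to the limit, we find that $\map_\cD(X,X)$ is even, that its $\pi_0$ is $\End M$, and that restriction to $\map_\cD(X^j,X)$ is surjective on homotopy groups. Hence the automorphism space of $X$ as an object under $X^j$ has $\pi_1=0$, and its $\pi_0$ is the stabilizer of $u$ in $\Aut(M)$.

By Subsection~\ref{ssec:obs}, the action of $\Gamma$ lifts to $X$ under $X^j$. Evaluate at $\alpha=0$, and compose $X^j_0\to X_0$ with the map $KU\to X^j_0$ representing $u$. This is a realization of $(M,u)$.
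\end{proof}

\section{The quaternion lattice}\label{Sec:Q}

Let $M$ and $M'$ be $\Gamma$-objects in $H$-modules with chosen splittings. A map $\varphi\colon M\to M'$ gives two lifts of itself to $H\wedge_{ku}M'$. By \eqref{eq:theta}, their difference is a class $d(\varphi)\in\Ext^3(M,M')$. The following properties are formal.
\begin{itemize}
\item The homotopy classes of splittings of $M$ form a torsor under $\Ext^3(M,M)$.
\item We have $d(\psi\varphi)=d(\psi)\varphi+\psi d(\varphi)$.
\item If $d(\varphi)=0$, then the cofibre $M''$ of $\varphi$ has a splitting for which $d(M'\to M'')=0$.
\end{itemize}

Suppose that $M=X/\beta$ and $M'=X'/\beta$ carry their canonical splittings. Then $\varphi$ is adjoint to a $ku$-linear map $X\to X'/\beta$. Up to sign, $d(\varphi)$ is adjoint to its composite with the Bockstein map $X'/\beta\to\Sigma^3X'\to\Sigma^3X'/\beta$. Indeed, the Bockstein map for $X'=ku$ is the difference of the two unit maps $H\to H\wedge_{ku}H$, and the general case follows by smashing with $X'$.

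\begin{proof}[Proof of Proposition~\ref{Prop:Q}]
Let $C=\{\pm1\}$ be the centre of $Q$, let $\Z_-$ be its sign module, and let $\sigma$ be its real sign representation. The lattice $\Lambda$ of quaternions with integer coordinates is $\mathrm{Ind}_C^Q\Z_-$. There is an exact sequence
\[
0\to L\to\Lambda\xrightarrow{\ \e\ }\F_2\to0 .
\]
Give $\Z_-$ the splitting coming from $ku\wedge S^{\sigma-1}$, and give $\Lambda$ the induced splitting.

Suppose that $L$ has a splitting. Then $d(L\to\Lambda)$ lies in
\[
\Ext^3_Q(L,\Lambda)=\Ext^3_C(L,\Z_-)=H^3(C;\Z)^4=0 .
\]
So $\F_2$ has a splitting over $Q$ for which $d(\e)=0$. It differs from the splitting coming from $ku/2$, with trivial action, by an element of
\[
\Ext^3_Q(\F_2,\F_2)=H^3(Q;\F_2)\oplus H^2(Q;\F_2).
\]
Both summands are spanned by products of classes of degree one, and all classes of degree one vanish on $C$. Hence the two splittings agree over $C$.

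The inclusion $\Z_-\to\Lambda$ of $C$-modules has $d=0$, again because $H^3(C;\Z)=0$. So the non-zero map $\varphi\colon\Z_-\to\F_2$ satisfies $d(\varphi)=0$ for the splittings coming from $ku\wedge S^{\sigma-1}$ and $ku/2$.

On the other hand, the Thom space of $\sigma$ over $BC$ is $\R P^\infty$, and $\varphi$ corresponds to the generator $w\in H^1(\R P^\infty;\F_2)$. The Bockstein map for $ku/2$ is its first $k$-invariant, the Milnor operation $Sq^3+Sq^2Sq^1$. Therefore $d(\varphi)=w^4\ne0$, a contradiction.
\end{proof}

\section{The graded module $N$}\label{Sec:N}

We now prove Proposition~\ref{Prop:N}. The idea of recovering a local system from a module concentrated near a hypersurface was suggested by the doubling construction of microlocal sheaf theory \cite{Gu}, but no result of that theory is used. Put $Y_0=S^3/Q$.

\begin{lemma}\label{Lem:Y}
There exist a compact polyhedron $Y\supset Y_0$, a map $Y\to BQ$ extending the classifying map of $Y_0$, and a locally injective continuous map $(g,z)\colon Y\to\R^4\times\R$ such that
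\begin{enumerate}
\item $[Y_0]$ has finite order in $H_3(Y;\Z)$, and $H^4(Y,Y_0;\Z)$ is torsion-free;
\item the map $g=(g_0,\dots,g_3)$ has finite fibres, $g_0\ge0$, and $g_0=0$ on $Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $Y_0$ is parallelizable, Hirsch's theorem \cite{Hi} gives an immersion $j\colon Y_0\to\R^4$. Together with a unit normal field $\nu$, it defines a stable framing of $Y_0$. The framed bordism group $\pi_3^s(BQ_+)$ is finite. So for some $n\ge1$, the union of $n$ copies of $Y_0$ bounds a compact stably framed $4$-manifold $W$ over $BQ$, which we take without closed components.

Let $Y$ be obtained from $W$ by identifying these copies. Then $n[Y_0]=0$ in $H_3(Y;\Z)$, and $H^4(Y,Y_0;\Z)=H^4(W,\partial W;\Z)$ is free. This gives (1).

Immerse a short collar of the $m$-th boundary component in $[0,\infty)\times\R^4$ by
\[
(t,y)\mapsto\big(t,\ j(y)+mt\,\nu(y)\big).
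\]
The slopes are different, so this is locally injective on the union of the collars in $Y$. Since $\pi_i(SO/SO(5))=0$ for $i\le4$, the stable framing gives a trivialization of $TW\oplus\R$ extending the one defined by the collar immersions. By the relative form of Hirsch's theorem, the collar immersions extend to $W$, with the interior mapped into $(0,\infty)\times\R^4$.

Triangulate $W$ smoothly, in the same way on all boundary components. We obtain an immersion of the complex $Y$ in the sense of \cite[\S8]{Mu}. A sufficiently fine secant approximation is linear on simplices and still locally injective \cite[\S\S8--9]{Mu}. We may assume that $Y_0$ is a full subcomplex. After moving the vertices outside $Y_0$ slightly, the first coordinate is constant on no $4$-simplex.

Some line in $\{0\}\times\R^4$ is then parallel to no simplex. Take it as the $z$-axis, by a linear change of the last four coordinates. The remaining coordinates $g$ are injective on each simplex, and (2) holds.
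\end{proof}

We regard $L$ as a local system on $Y$. For a triangulation of $(Y,Y_0)$, let $P\supset P_0$ be the posets of closed simplices of $Y$ and of $Y_0$, ordered by inclusion. Then $L$ is a diagram $(L_\sigma)_{\sigma\in P}$ with invertible transition maps. We order $\R^n$ and $\Z^n$ coordinatewise.

\begin{lemma}\label{Lem:c}
There exist a triangulation, a monotone map $\iota=(\iota_0,\dots,\iota_4)\colon P\to\Z^5$, and homomorphisms $c_{\sigma,\tau}\colon L_\sigma\to L_\tau$ for all pairs with $\iota(\sigma)\le\iota(\tau)$, such that
\begin{enumerate}
\item $\iota_0\ge0$, and $\iota_0=0$ on $P_0$;
\item $c_{\sigma,\sigma}$ is the identity;
\item for $\sigma'\subset\sigma$ and $\tau\subset\tau'$, the map $c_{\sigma',\tau'}$ is the composite of $c_{\sigma,\tau}$ with the transition maps $L_{\sigma'}\to L_\sigma$ and $L_\tau\to L_{\tau'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
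Fix a metric $d$ on $Y$. Choose $\rho>0$ so small that $(g,z)$ separates distinct points at distance at most $\rho$, and that on $\{(a,b)\mid d(a,b)\le\rho\}$ there is a locally constant parallel transport $L_a\to L_b$ extending the identity on the diagonal. By compactness we can rescale $z$ so that
\begin{equation}\label{eq:gap}
g(a)=g(b),\ \ d(a,b)=\rho\quad\Longrightarrow\quad|z(a)-z(b)|>2 .
\end{equation}

Call $(a,b)$ an \emph{arrow} if $g(a)=g(b)$ and $z(b)-z(a)\in\{1,-\sqrt2\}$. The arrows form a compact set. As $\sqrt2$ is irrational, there is no directed cycle of arrows. The fibres of $g$ are finite, so for each $y\in\R^4$ some continuous function on $Y$ strictly decreases along all arrows over $y$. By compactness it does so along all arrows over a neighbourhood of $y$. A partition of unity on $\R^4$ now gives a continuous $h\colon Y\to\R$ with $h(a)>h(b)$ for every arrow $(a,b)$.

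Consider the compact sets
\begin{align*}
Z&=\{(a,b)\mid g(a)=g(b),\ h(a)\le h(b)\},\\
U&=\{(a,b)\in Z\mid d(a,b)\le\rho,\ -\sqrt2\le z(b)-z(a)\le1\}.
\end{align*}
The set $Z$ contains no arrow. Together with \eqref{eq:gap}, this shows that the three inequalities in the definition of $U$ are strict on $U$. So $U$ is open and closed in $Z$, and it contains the diagonal. Choose disjoint open subsets $O_1\supset U$ and $O_2\supset Z\setminus U$ of $Y\times Y$, with $d<\rho$ on $O_1$.

For $\e>0$ put $F=(g,\ \e h-\sum_ig_i)\colon Y\to\R^5$. The inequality $F(a)\le F(b)$ means that
\[
g(a)\le g(b)\quad\text{and}\quad\sum_i\big(g_i(b)-g_i(a)\big)\le\e\big(h(b)-h(a)\big).
\]
As $\e\to0$, the compact sets of such pairs decrease to $Z$. Fix $\e$ for which this set lies in $O_1\cup O_2$. Then fix $\eta>0$ such that $O_1\cup O_2$ contains every pair with $F(a)\le F(b)+(2\eta,\dots,2\eta)$.

Triangulate so finely that each coordinate of $F$ varies by less than $\eta$ on each simplex. Define, coordinatewise,
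\[
\iota(\sigma)=\big\lceil\eta^{-1}\max\nolimits_\sigma F\big\rceil .
\]
This map is monotone and satisfies (1). If $\iota(\sigma)\le\iota(\tau)$, the connected set $\sigma\times\tau$ lies in $O_1\cup O_2$, hence in exactly one of the two sets. Let $c_{\sigma,\tau}$ be parallel transport if it lies in $O_1$, and $0$ if it lies in $O_2$.

Property (2) holds because $\sigma\times\sigma$ meets the diagonal. Property (3) holds because $\sigma\times\tau$ meets $\sigma'\times\tau'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:N}]
For $v\in\Z^5$, let $N_v$ be the image of the map
\[
(c_{\sigma,\tau})\colon\bigoplus_{\iota(\sigma)\le v}L_\sigma\longrightarrow\bigoplus_{\iota(\tau)\ge v}L_\tau .
\]
For $v\le w$, the projection between the targets maps $N_v$ into $N_w$. This makes $N=\bigoplus_vN_v$ a graded $R$-module. It is free of finite rank over $\Z$, and $N_v=0$ if $v_0<0$.

The map $\iota$ defines a functor $P\to B\N^5$. The restricted diagram $\iota^*N$ has value $N$ at every simplex, and transition maps $x^{\iota(\tau)-\iota(\sigma)}$. We define maps
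\[
L\xrightarrow{\ s\ }\iota^*N\xrightarrow{\ r\ }L .
\]
The map $s_\sigma$ sends $l$ to $(c_{\sigma,\tau}l)_\tau\in N_{\iota(\sigma)}$. The map $r_\tau$ projects $N$ to $N_{\iota(\tau)}$ and takes the component in $L_\tau$. By Lemma~\ref{Lem:c}, these are maps of $P$-diagrams, and $rs$ is the identity.

By Tate duality and the periodicity of $Q$ \cite[Chapter~VI]{Br}, the trace pairing
\[
\widehat H^0(Q;\End L)\times H^4(Q;\End L)\to H^4(Q;\Z)=\Z/8\Z
\]
is perfect. By Proposition~\ref{Prop:Q}, there is thus $f\in\End_Q(L)$ with $\tr(f\theta_L)\ne0$. Put $\Omega=H^4(Y;\Z)$. Using $\Ext^4_P(L,L)=H^4(Y;\End L)$, define
\[
\Phi(a)=\tr\big(f\circ r\circ\iota^*a\circ s\big)\in\Omega .
\]

(1) By naturality, $\Phi(\theta_N)$ is the pullback of $\tr(f\theta_L)$ to $Y$, so its order divides $8$. Write $\tr(f\theta_L)$ as the Bockstein of $\xi\in H^3(Q;\Q/\Z)$. Since $[Y_0]$ generates $H_3(Q;\Z)$, we have $\xi[Y_0]\ne0$. If $\Phi(\theta_N)$ were zero, the pullback of $\xi$ would lift to $H^3(Y;\Q)$. It would then vanish on the torsion class $[Y_0]$, which is impossible.

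(2) The diagram $\iota^*N$ is the direct sum over $w\in\Z^5$ of the diagrams $\sigma\mapsto N_{\iota(\sigma)+w}$. A class of degree $w$ shifts this index by $w$. The map $s$ lands in the summand $w=0$, and $r$ kills all other summands.

(3) For $\tau\in P_0$ we have $\iota_0(\tau)=0$, so no non-zero element of $N_{\iota(\tau)}$ is a multiple of $x_0$. Hence $r\circ x_0$ factors through the subdiagram $L'\subset L$ which is $0$ on $P_0$ and equal to $L$ elsewhere. We have $\Ext^4_P(L,L')=H^4(Y,Y_0;\End L)$. So the homomorphism $a\mapsto\Phi(x_0a)$ factors through $H^4(Y,Y_0;\Z)$. This group is torsion-free, and (3) follows.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{Prop:red}}\label{Sec:KK}

Topological $K$-theory is a functor $K$ from $C^*$-algebras to $KU$-modules, and this gives (1).

For (2) we use \cite[Theorems~1.3--1.5]{BEL}. Kasparov's category $KK^\Gamma$ is the homotopy category of a stable $\infty$-category, obtained by localizing separable $\Gamma$-$C^*$-algebras at the $KK^\Gamma$-equivalences. The functor $K$ induces an exact functor from it to $\Gamma$-objects in $KU$-modules, which preserves countable sums.

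Let $\mathcal L$ be the subcategory generated by $C_0(\Gamma)$ under suspensions, cones and countable sums. The $\Gamma$-object $K(C_0(\Gamma))$ is free on one generator. Moreover $KK^\Gamma_*(C_0(\Gamma),\cB)=K_*(\cB)$ for every separable $\Gamma$-$C^*$-algebra $\cB$ \cite[\S3.2]{MN}. So $K$ is bijective on morphism groups whose source is $C_0(\Gamma)$, and hence on those whose source lies in $\mathcal L$. Every $\Gamma$-object with countable homotopy groups is built from countably many free cells. It is therefore of the form $K(D)$ with $D\in\mathcal L$.

Every element of $KK_1^\Gamma(D,D')$ is the class of an equivariantly semisplit extension
\[
0\to D'\otimes\cK(\mathcal H')\to E\to D\otimes\cK(\ell^2\Gamma)\to0,
\]
where $\mathcal H'$ is a separable unitary representation with an invariant unit vector. Indeed, after tensoring $D$ with $\cK(\ell^2\Gamma)$, the element has a cycle with an invariant operator on $D'\otimes\ell^2(\Gamma\times\N)$ \cite{Me1}. One adds a degenerate cycle on $D'$ and compresses. It follows that every object of $\mathcal L$ is $KK^\Gamma$-equivalent to a nuclear algebra in the UCT class.

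Now let $KU\to X_0$ and $X_1$ be the given realizations, and put $X=X_0\oplus\Sigma X_1$. The cofibre of $KU\to X$ is $K(D)$ for some nuclear $D\in\mathcal L$. The connecting map $K(D)\to\Sigma KU$ comes from $KK_1^\Gamma(D,\C)$. The corresponding extension algebra $\cB$ is separable, nuclear and in the UCT class, and $K(\cB)\simeq X$. The projection $e\in\cK(\mathcal H')\subset\cB$ onto the invariant vector is $\Gamma$-invariant, and $[e]=u$.

Next we turn $[e]$ into the class of a unit. Choose a representation $\varrho$ of $\cO_2$ on $\ell^2(\N)$ such that $e'=1-\varrho(1)$ has rank one. Put
\[
\cB'=\cB\otimes\cK+1\otimes\varrho(\cO_2)\subset\mathcal M(\cB\otimes\cK),\qquad q=e\otimes e'+1\otimes\varrho(1),
\]
with $\Gamma$ acting only on $\cB$. The projection $q$ is invariant and full in $\cB'$. Since $K_*(\cO_2)=0$, the unital $\Gamma$-algebra $\mathcal C=q\cB'q$ has the same $K$-groups as $\cB$, equivariantly, and $[1_{\mathcal C}]=u$. It is separable, nuclear and in the UCT class.

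Finally we use Kumjian's construction \cite{Ku}, equivariantly as in \cite{BKP} and \cite[\S2]{Me2}. Take a faithful unital covariant representation of $\mathcal C$ of infinite multiplicity on a separable Hilbert space $\mathcal H$. The Cuntz--Pimsner algebra $\cO$ of $\mathcal H\otimes\mathcal C$ is a unital Kirchberg algebra with an action of $\Gamma$. The unital equivariant inclusion $\mathcal C\to\cO$ is a $KK$-equivalence.

By the Kirchberg--Phillips theorem \cite[Theorem~8.4.1]{Ro}, the resulting isomorphism of $K$-theory is induced by an isomorphism of $\cA$ with $\cO$ in the unital case, and with $\cO\otimes\cK$ in the stable case. This proves (2).\qed

\section{Proof of Proposition~\ref{Prop:cong}}\label{Sec:cong}

For $m\ge1$, let $A_m$ be the pullback of ring spectra $\bS\times_{H(\Z/m\Z)}H$. We regard it as a ring over $H$ by the second projection. If $m$ divides $m'$, there is a natural map $A_{m'}\to A_m$. The next argument is of the kind used for pro-Tor-unital ideals in algebraic $K$-theory; see \cite{LT}.

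\begin{lemma}\label{Lem:Am}
For each $n$ there exist $m$ and a map of ring spectra $A_m\to\tau_{\le n}\bS$ over $H$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. The map $\tau_{\le n+1}\bS\to\tau_{\le n}\bS$ is a square-zero extension by $\Sigma^{n+1}F$, where $F=\pi_{n+1}\bS$ is finite \cite[\S7.4.1]{Lu}. So the obstruction to lifting a map $A_m\to\tau_{\le n}\bS$ is a derivation from $A_m$ to $\Sigma^{n+2}F$.

By \cite[\S7.3.5]{Lu}, the spectrum of derivations to $F$ is the cofibre of $T_m\to F$, where $T_m$ is the topological Hochschild cohomology of $A_m$ with coefficients in $F$. It suffices to prove that $\varinjlim_mT_m\to F$ is an equivalence, for then the obstruction vanishes after replacing $m$ by a multiple.

The spectrum $T_m$ is the totalization of the cosimplicial spectrum with terms $\map(A_m^{\wedge k},F)$. As spectra, $A_m=\bS\oplus H(m\Z)$, naturally in $m$. On the second summand, the transition map $A_{m'}\to A_m$ is multiplication by $m'/m$ on $H$. If $|F|$ divides $m'/m$, it therefore induces zero on the cohomology, with coefficients in $F$, of every summand of $A_m^{\wedge k}$ other than $\bS$.

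Thus the colimit of the cosimplicial spectra is constant with value $F$. All terms have homotopy in degrees at most $0$, so totalization commutes with this filtered colimit.
\end{proof}

Take $n=r^2$ and $m$ as in the lemma. We may assume that $3$ divides $m$. The kernel $\Gamma$ of $GL_r(\Z)\to GL_r(\Z/m\Z)$ is then torsion-free. It acts freely on the space of positive definite $r\times r$ matrices, so $\cd\Gamma\le n$.

The free module $A_m^r$ is the pullback of the diagram of $A_m$-modules
\[
\bS^r\longrightarrow(\Z/m\Z)^r\longleftarrow\Z^r .
\]
Let $\Gamma$ act on this diagram, trivially on the first two terms and by its given action on the third. This makes $A_m^r$ a $\Gamma$-object. Each $u\in\Z^r$ defines a homotopy fixed point of $A_m^r$ for its stabilizer $\Gamma_u$.

Base change along $A_m\to\tau_{\le n}\bS$ gives an action of $\Gamma$ on $(\tau_{\le n}\bS)^r$ which induces the given action on $\pi_0=\Z^r$. It also gives a homotopy fixed point for $\Gamma_u$ representing $u$. The obstructions to lifting first the action, and then the fixed point, to $\bS^r$ lie in cohomological degrees greater than $n$. So they vanish. Smashing with $KU$ gives the required realization.\qed

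\end{document}
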